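\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[itemize]{itemsep=0.7em,leftmargin=1.5em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\lau}{(\!(t)\!)}
\newcommand{\pow}{[\![t]\!]}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
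\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Limits and Parameterisations of Tensors]{Limits and Parameterisations of Tensors in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A limit of matrices of rank at most $r$ is again a sum of $r$ matrices of rank at most one. Most decompositions of higher-order tensors do not survive a limit, and the limit can only be reached by a family of decompositions with a pole. We show that over any algebraically closed field the order of this pole can be bounded independently of the size of the tensor. We also show that, up to Frobenius, every irreducible variety of tensors is the image of a single irreducible family of affine spaces, whose base does not depend on the size. In characteristic zero these are theorems of Bik, Draisma, Eggermont and Snowden, who raised the problem of finding an analogue in positive characteristic.
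\end{abstract}
\maketitle

\section{Introduction}

\subsection{Limits of Tensors}

Let $K$ be an algebraically closed field. A type of tensor decomposition is given by a polynomial map $\alpha_n$, which takes some smaller tensors over $K^n$ and assembles them into a bigger one. The image of such a map is usually not closed.

\begin{ex}\label{ex:rank}
The tensor $e_1\otimes e_1\otimes e_2+e_1\otimes e_2\otimes e_1+e_2\otimes e_1\otimes e_1$ has rank $3$. But it is the limit, for $t\to0$, of the rank-$2$ tensors
$$t^{-1}(e_1+te_2)^{\otimes3}-t^{-1}e_1^{\otimes3}.$$
\end{ex}

\begin{ex}\label{ex:strength}
Fix $d$ and integers $0<d_1,\dots,d_r<d$, and let
\begin{align*}
\alpha_n:\bigoplus_{i=1}^r\big(S^{d_i}K^n\oplus S^{d-d_i}K^n\big)&\to S^dK^n\\
(g_1,h_1,\dots,g_r,h_r)&\mapsto g_1h_1+\dots+g_rh_r.
\end{align*}
The forms in the images of these maps are said to have \emph{strength} at most $r$. In general they do not form a closed set \cite{BBOV,BD}.
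\end{ex}

For fixed $n$ it is classical that every point in the closure of $\im(\alpha_n)$ equals $\lim_{t\to0}\alpha_n(y(t))$ for a vector $y(t)$ of Laurent series, and that the order of the pole of $y(t)$ can be bounded; see e.g.\ \cite{LL} for tensor rank.

\subsection{Varying the Dimension}

We ask for one bound that works for all $n$. In Example \ref{ex:rank} this is easy, because a limit of tensors of bounded rank lives on a subspace of bounded dimension. In Example \ref{ex:strength} there is no such reduction, as already a form of strength $1$ can depend on all the variables.

In characteristic zero, Bik, Draisma, Eggermont and Snowden proved that such a bound exists \cite{BDES2}. From this they derived their \emph{strong unirationality theorem} \cite[Theorem A]{BDES3}: every irreducible closed subset $X$ of a polynomial functor is the image of an equivariant morphism
\begin{equation}\label{eq:char0}
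B\times Q\to X,
\end{equation}
where $Q$ is a polynomial functor and $B$ is an irreducible finite-dimensional affine variety. Their proofs use tools of characteristic zero, among them resolution of singularities. In \cite[\S1.4]{BDES3} they raise the problem of finding an analogue in positive characteristic.

\subsection{The Results}

We solve this problem. From now on $K$ has arbitrary characteristic $p\geq0$. The letter $q$ always denotes a power of $p$, with $q=1$ if $p=0$. The terminology is explained in Section \ref{sec:prelim}. The theorem on limits holds without any change:

\begin{thm}\label{thm:limits}
Let $\alpha:Q\to P$ be a polynomial transformation and $Y\subseteq Q$ a closed subset. There exists an integer $N$ such that for every $V$, every point of $\overline{\alpha_V(Y(V))}$ equals $\lim_{t\to0}\alpha_V(y(t))$ for a $K\lau$-point $y(t)$ of $Y(V)$ with a pole of order at most $N$.
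\end{thm}

For instance, in every characteristic there is an $N$, independent of the number of variables, such that every limit $f$ of degree-$d$ forms of strength at most $r$ satisfies
$$t^Nf\equiv g_1(t)h_1(t)+\dots+g_r(t)h_r(t)\pmod{t^{N+1}}$$
for some forms $g_i(t),h_i(t)$ of positive degree with coefficients in $K[t]$.

The strong unirationality theorem does have to be changed. In Proposition \ref{prop:counter} we give an $X$ in characteristic $2$ for which no morphism \eqref{eq:char0} is even dominant. We therefore replace $Q$ by a \emph{tower}, i.e.\ an iterated affine bundle whose fibres are polynomial functors. We also replace $X$ by a Frobenius twist $X^{(q)}$, which has the same points as $X$.

\begin{thm}\label{thm:param}
Let $X$ be an irreducible closed subset of a polynomial functor. There exist an irreducible affine variety $B$, a tower $T$, a power $q$, and a surjective equivariant morphism
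$$B\times T\to X^{(q)}.$$
In particular, there is one irreducible affine variety $B'$ such that, for every $V$, the variety $X(V)$ is the image of a morphism from $B'\times\Af^m$ for some $m$.
\end{thm}

In characteristic zero every tower is a polynomial functor. So we also obtain new proofs of the two original theorems, without resolution of singularities. Our proof gives no explicit value of $N$, and we do not treat the results of \cite{BDES3} on mapping spaces and orbit spaces.

\subsection{Structure of the Paper}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:towers} introduces towers and shows that their equivariant algebraic extensions have bounded inseparability. Section \ref{sec:generic} describes varieties and modules at their generic points. Section \ref{sec:curves} contains the main step, a curve selection theorem. The difficulty there is that new wild ramification might appear each time the dimension grows, and we show that one finite field extension removes all of it. In Section \ref{sec:main} we deduce Theorem \ref{thm:param}, and then Theorem \ref{thm:limits}.

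\subsection{Related Work}

We rely on Draisma's Noetherianity theorem \cite{Dra} and on Epp's theorem on the elimination of wild ramification \cite{Epp}. The basic theory of $\GL$-varieties is developed in \cite{BDES1} in characteristic zero and in \cite{BDS} in positive characteristic. The latter paper contains a unirationality theorem, whose maps are only required to be dominant.

The statements in Sections \ref{subsec:algebras} and \ref{subsec:modules} are variants of known ones, namely the shift theorem and Chevalley's theorem of \cite{BDES1,BDS}, and generic freeness (see \cite[\S2]{CDS} for characteristic zero). We prove them in the form we need, using the differentiation argument of \cite{Dra}. Lemma \ref{lem:onto} is a version for towers of the universality of general tensors; compare \cite{KZ,BDDE} and its use in \cite[\S4]{Bla}. The ideas of reducing curve selection to a divisor, and of enlarging an image step by step with bounded limits, come from \cite{BDES2,BDES3}.

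\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial Functors}

A \emph{polynomial functor} is a functor $W$ from finite-dimensional $K$-vector spaces to themselves that acts on morphisms by polynomial maps of bounded degree. It has finite length and is the direct sum of its homogeneous parts. It is \emph{pure} if its part of degree $0$ vanishes. Every homogeneous polynomial functor embeds in an injective one of the same degree, and $V\mapsto V^{\otimes d}$ is projective. See \cite{FS} for these facts.

Let $\GL=\bigcup_n\GL_n(K)$. We identify $W$ with the $\GL$-representation $\bigcup_nW(K^n)$; subfunctors then correspond to subrepresentations. A \emph{polynomial representation} is a sum of representations of this kind. Subquotients and tensor products of polynomial representations are polynomial. If $L$ is a simple polynomial functor, then its endomorphisms are scalars. Hence:
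\begin{equation}\label{eq:simple}
\text{for every field $F\supseteq K$, the only $\GL$-stable $F$-subspaces of $F\otimes L$ are $0$ and $F\otimes L$.}
\end{equation}

A polynomial representation $M$ is the direct sum of its weight spaces. For a finite set $S$ of positive integers, $M_S$ denotes the sum of the weight spaces whose weights are supported in $S$. We write $M_n=M_{[n]}$, where $[n]=\{1,\dots,n\}$. So $M_n$ is the value of $M$ on $K^n$, and $M_0$ is the space of invariants. A weight vector of degree at most $d$ lies in $M_S$ for some $S$ with $|S|\leq d$.

\subsection{$\GL$-Algebras}

A \emph{$\GL$-algebra} is a commutative $K$-algebra $A$ with an action of $\GL$ that makes it a polynomial representation. It is \emph{finitely generated} if $A=K[W]$ for a polynomial functor $W\subseteq A$. We speak of $\GL$-domains, $\GL$-ideals, $\GL$-primes and $\GL$-modules in the same way. Each $A_S$ is a subalgebra, and the projection $A\to A_S$ is an algebra homomorphism.

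A linear map $K^m\to K^n$ induces a homomorphism $A_m\to A_n$ that depends polynomially on the matrix entries. So if $A_0$ contains a field $k\supseteq K$, we may also apply matrices with entries in $k$ or in a polynomial ring over $k$.

A \emph{closed subset} $X$ of a polynomial functor $P$ consists of closed subvarieties $X(V)\subseteq P(V)$ that are mapped into each other by all linear maps. Its coordinate ring $K[X]=\bigcup_nK[X(K^n)]$ is a finitely generated $\GL$-algebra, and $X$ is \emph{irreducible} if this is a domain. A \emph{polynomial transformation} $\alpha:Q\to P$ is a natural family of polynomial maps $\alpha_V:Q(V)\to P(V)$. It induces an equivariant homomorphism of coordinate rings.

A \emph{point} of a $\GL$-algebra $A$ is a $K$-algebra homomorphism $A\to K$. Every element of $X(K^n)$ gives a point of $K[X]$, via the projection onto $K[X]_n$.

\begin{thm}[\cite{Dra}]\label{thm:noeth}
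The radical $\GL$-ideals of a finitely generated $\GL$-algebra satisfy the ascending chain condition.
\end{thm}

We use two standard consequences. Every radical $\GL$-ideal of such an algebra is the radical of an ideal generated by a polynomial functor, and it is a finite intersection of $\GL$-primes.

\subsection{Shifting and Induction}\label{subsec:shift}

Let $\GL_{>u}$ be the copy of $\GL$ that fixes $e_1,\dots,e_u$ and acts on the span of $e_{u+1},e_{u+2},\dots$. Restriction to $\GL_{>u}$ is called \emph{shifting}. It preserves polynomial functors and finite generation, and the invariants of $M$ become $M_u$. All statements about $\GL$ apply equally to $\GL_{>u}$.

We call $W'$ \emph{smaller} than $W$ if, in the largest degree in which their numbers of composition factors differ, $W'$ has fewer. This order is well-founded.

The following notation is used in all our inductions. For $W$ of degree $e>0$, choose $W'\subseteq W$ such that $W/W'$ is simple of degree $e$. Given $m$, put
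$$W''=W'+(\text{the part of $W$ of degree $<e$ for $\GL_{>m}$}).$$
Then $W'$ and $W''$ are smaller than $W$, and $W/W''$ is a simple representation of $\GL_{>m}$. Let $g_t\in\GL$ send $e_i$ to $e_i+te_{m+i}$ for $i\leq m$ and fix the other basis vectors. If $x_1,\dots,x_l\in W_m$ are weight vectors lifting a basis of $(W/W')_m$, then
\begin{equation}\label{eq:expand}
g_tx_j\in x_j+tW''[t]+t^ex_j',
\end{equation}
where $x_1',\dots,x_l'\in W$ are linearly independent modulo $W''$.

\subsection{Frobenius}

For a $\GL$-domain $A$, the $q$-th powers form a $\GL$-subalgebra $A^q$, which is finitely generated if $A$ is. Restriction identifies the points of $A$ with those of $A^q$, and likewise the $\GL$-primes. The twist $X^{(q)}$ is defined by $K[X^{(q)}]=K[X]^q$. For a polynomial functor $W$ we put $W^{(q)}=\{w^q:w\in W\}\subseteq\Sym W$. This is simple if $W$ is.

If $p>0$, the \emph{perfection} $R^\perf$ of a ring $R$ is its direct limit along Frobenius. The kernel of $R\to R^\perf$ is the nilradical, and perfection commutes with tensor products. If $p=0$ we put $R^\perf=R$.

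\section{Towers}\label{sec:towers}

\subsection{Definition}

\begin{de}
Let $k\supseteq K$ be a field. A \emph{tower algebra} over $k$ is a $\GL$-algebra obtained from $k$ by finitely many steps of the form
\begin{equation}\label{eq:step}
C\ \rightsquigarrow\ C\otimes_{\Sym U}\Sym W,
\end{equation}
where $U\subseteq W$ are pure polynomial functors and $U\to C$ is an equivariant linear map. A \emph{tower} is the spectrum of a tower algebra over $K$.
\end{de}

The algebra on the right of \eqref{eq:step} is a polynomial ring over $C$, in weight vectors that lift a basis of $W/U$. So if $C$ is a tower algebra over $k$, each $C_n$ is a polynomial ring over $k$ in finitely many weight vectors. Their degrees are positive and bounded independently of $n$. If $C$ and $C'$ are tower algebras over $K$, then so are $C\otimes C'$ and $C^q$.

\subsection{Examples}

\begin{ex}
Every pure polynomial functor is a tower. If $p=0$ there are no others, since then $U$ has a complement in $W$.
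\end{ex}

\begin{ex}\label{ex:tower}
Let $p=2$ and let $\Gamma^2V\subseteq V\otimes V$ be the space of symmetric matrices. For $w\in\Gamma^2K^n$ we have $(gwg^{\top})_{ii}=\sum_jg_{ij}^2w_{jj}$. Hence
$$X(K^n)=\{(r,w)\in(K^n)^{\otimes2}\oplus(\Gamma^2K^n)^{\otimes2}: w_{ii,jj}=r_{ij}^2\text{ for all }i,j\}$$
defines a closed subset. It is a tower with two steps: first adjoin the coordinates of $r$, and then those of $w$, with $U$ the span of the $w_{ii,jj}$. In particular, $X$ is irreducible.
\end{ex}

\begin{prop}\label{prop:counter}
For $X$ as in Example \ref{ex:tower} there is no dominant equivariant morphism $B\times Q\to X$ with $B$ an affine variety and $Q$ a polynomial functor.
\end{prop}

\begin{proof}
Suppose there is one. We may assume that $Q$ is pure, and we write $y_e$ for the degree-$e$ component of $y\in Q(V)$.
\begin{itemize}
\item By homogeneity, the component $r$ is the sum of a function of $(b,y_1)$ and a term $\ell_b(y_2)$, where $\ell_b$ is linear and natural in $V$. A nonzero quotient of $V\otimes V$ has a nonzero weight space of weight $(1,1)$, so its dimension on $K^n$ is at least $\binom n2$. The space of pairs $(b,y_1)$ has dimension $O(n)$. So dominance forces some $\ell_b$ to be surjective.

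\item Since $V\otimes V$ is projective, this $\ell_b$ has a section. Setting the other $y_e$ to zero, we get a quadratic transformation $\omega:V\otimes V\to(\Gamma^2V)^{\otimes2}$ with $\omega(r)_{ii,jj}=r_{ij}^2$.

\item For $r$ supported in rows $1,2$ and columns $3,4$, comparing weights gives
$$\omega(r)_{12,34}=a\,r_{13}r_{24}+a'\,r_{14}r_{23}$$
with $a,a'\in K$. Swapping $e_1$ and $e_2$ shows that $a=a'$. On the other hand, $\omega(e_1\otimes e_3)$ only involves $e_1$ and $e_3$, and its $(11,33)$-entry is $1$. Applying $e_1\mapsto e_1+e_2$, $e_3\mapsto e_3+e_4$ gives $a+a'=1$. This is impossible in characteristic $2$.\qedhere
\end{itemize}
\end{proof}

\subsection{Elementary Properties}

Let $C$ be a tower algebra over $K$ and let $d\geq1$. Embed the sum $U_0$ of the homogeneous parts of $C$ of degrees $1,\dots,d$ in a pure injective polynomial functor $I$, and put $C^+=C\otimes_{\Sym U_0}\Sym I$. Let $U\subseteq W$ be pure of degree at most $d$, and let $R$ be a $K$-algebra with trivial action. Then, by injectivity of $I$,
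\begin{equation}\label{eq:extend}
\text{every equivariant linear map $U\to R\otimes C$ extends to $W\to R\otimes C^+$.}
\end{equation}
Whenever we write $C^+$, we take $d$ large enough for the $W$ at hand.

\begin{lem}\label{lem:constant}
Every tower algebra $C$ over a field $k\supseteq K$ embeds equivariantly in $k\otimes C'$ for some tower algebra $C'$ over $K$.
\end{lem}

\begin{proof}
Write $C=D\otimes_{\Sym U}\Sym W$, where by induction $D\subseteq k\otimes D'$. Extend $U\to k\otimes D'$ to $\beta:W\to k\otimes(D')^+$. Put $C'=(D')^+\otimes\Sym(W/U)$, and send $w\in W$ to $\beta(w)+\overline w$, where $\overline w$ is its class in $W/U$. This is injective on $C$, as the variables of $C$ over $D$ go to translates of independent variables.
\end{proof}

\begin{lem}\label{lem:lift}
Let $C$ and $C'$ be tower algebras over $K$, and let $R\to\overline R$ be a surjection of $K$-algebras with trivial action. Every equivariant homomorphism $\theta:C\to\overline R\otimes C'$ lifts to an equivariant homomorphism $C\to R\otimes C''$, where $C''$ is obtained from $C'$ by steps \eqref{eq:step}.
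\end{lem}

\begin{proof}
Write $C=D\otimes_{\Sym U}\Sym W$. By induction we have a lift $D\to R\otimes D''$. Put $C''=(D'')^+$, and extend the resulting map on $U$ to $\beta:W\to R\otimes C''$. The difference between $\theta|_W$ and the reduction of $\beta$ is an equivariant map $W/U\to\overline R\otimes C''$. Lift it using a $K$-linear section of $R\to\overline R$, and add it to $\beta$.
\end{proof}

\subsection{Algebraic Extensions}

In this subsection $k\supseteq K$ is algebraically closed, $C$ is a tower algebra over $k$ whose variables have degree at most $d$, and $T_n=\Spec C_n$. A linear map $\psi:k^m\to k^n$ induces a morphism $\psi^*:T_n\to T_m$. We first show that a single point of some $T_n$ sweeps out all of $T_m$, with controlled inseparability.

\begin{lem}\label{lem:sweep}
Fix $m$ and let $l=\dim T_m$. There exist $n$, a point $y\in T_n(k)$, linear maps $\psi_t:k^m\to k^n$ depending polynomially on $t\in\Af^l$, and integers $1\leq a_j\leq d$, such that
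$$\theta:C_m\to k[t_1,\dots,t_l],\qquad c\mapsto(\psi_tc)(y)$$
is an isomorphism onto $k[t_1^{a_1},\dots,t_l^{a_l}]$. Moreover, $\psi_0^*y=0$.
\end{lem}

\begin{proof}\leavevmode
\begin{itemize}
\item Let $x_1,\dots,x_l$ be the variables of $C_m$. For each $j$ choose an index $i_j\in[m]$ at which the weight of $x_j$ has a nonzero entry $a_j$. Put $n=lm$, split $k^n$ into $l$ blocks, and let $\iota_1,\dots,\iota_l:k^m\to k^n$ be the inclusions.

\item The elements $\iota_h(x_j)$ are linearly independent in the cotangent space of $T_n$ at $0$, as one sees by projecting onto the blocks. Complete them to a basis of this space by weight vectors of $C_n$. This gives a system of variables for $C_n$. Let $y$ be the point at which the variables $\iota_j(x_j)$ are $1$ and all other variables are $0$.

\item Let $\Delta=\iota_1+\dots+\iota_l:k^m\to k^n$. Let $\psi_t$ be $\Delta$ followed by the diagonal matrix that multiplies the $i_j$-th basis vector of the $j$-th block by $t_j$, for each $j$, and fixes the other basis vectors. Then $\theta(c)$ is obtained from $\Delta(c)$ by substituting $t_j^{a_j}$ for $\iota_j(x_j)$ and $0$ for the other variables.

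\item The element $\Delta(x_j)-\sum_h\iota_h(x_j)$ is a sum of weight vectors whose supports meet at least two blocks. Its linear terms therefore vanish under the substitution. Its nonlinear terms only involve variables of degree less than $\deg x_j$. So $\theta(x_j)$ equals $t_j^{a_j}$ plus a polynomial without constant term in those $t_h^{a_h}$ with $\deg x_h<\deg x_j$. This triangular form gives both claims.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:onto}
Let $G\supseteq C$ be a $\GL$-domain generated over $k$ by a polynomial functor. Then $\Spec G_m\to T_m$ is surjective on $k$-points for every $m$.
\end{lem}

\begin{proof}
Take $n,y,\psi_t$ as in Lemma \ref{lem:sweep}, and consider
$$T_n\times\Af^l\to T_n\times T_m,\qquad(y',t)\mapsto(y',\psi_t^*y').$$
This is a morphism between affine spaces of equal dimension. It is quasi-finite at $(y,0)$, hence open near that point. So for all $y'$ in a nonempty open subset of $T_n$, the set of all $\psi^*y'$ contains an open neighbourhood of $0\in T_m$. That set is also stable under scalar matrices, which contract $T_m$ to $0$. So it is all of $T_m(k)$.

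Since $\Spec G_n\to T_n$ is dominant, one such $y'$ lifts to a $k$-point $\tilde y$ of $G_n$. The points $\psi^*\tilde y$ then lift all points of $T_m$.
\end{proof}

\begin{prop}\label{prop:insep}
Let $G\supseteq C$ be any $\GL$-domain that is algebraic over $C$. Then there exists $q$ such that $g^q$ is separable over $\Frac C$ for every $g\in G$.
\end{prop}

\begin{proof}
We may assume $p>0$. Fix $q\geq d$. Given $g$, we may assume that $G$ is generated over $C$ by the orbit of $g$. Choose $m$ such that $g$ lies in $G_m$ and is algebraic over $C_m$. Take $n,y,\psi_t,\theta$ as in Lemma \ref{lem:sweep}.

By Lemma \ref{lem:onto}, $y$ lifts to a $k$-point $\tilde y$ of $G_n$. So $b\mapsto(\psi_tb)(\tilde y)$ extends $\theta$ to a homomorphism $G_m\to k[t_1,\dots,t_l]$. Identify $\Frac C_m$ with $k(t_1^{a_1},\dots,t_l^{a_l})$. Then the minimal polynomial of $g$ over this field has a root in $k(t_1,\dots,t_l)$. As $a_j\leq q$, each $t_j^q$ is separable over $k(t_j^{a_j})$. Hence the $q$-th power of this root is separable over $\Frac C_m$, and so is $g^q$.
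\end{proof}

\section{Generic Structure}\label{sec:generic}

\subsection{Algebras}\label{subsec:algebras}

We use the notation $W'$, $W''$ of Section \ref{subsec:shift}.

\begin{lem}\label{lem:dich}
Let $A\subseteq B=A[W]$ be $\GL$-domains, where $W\subseteq B$ is a polynomial functor of degree $e>0$. Put $B'=A[W']$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $B=B'\otimes_{\Sym W'}\Sym W$.
\item There exist $m$, $q$ and $0\neq h\in B_m$ such that $hw^q\in B'':=A[W'']$ for all $w\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (i) fails. Then for some $m$ there is a nonzero polynomial $f$ over $B'_m$ with $f(x_1,\dots,x_l)=0$, where the $x_j$ are as in \eqref{eq:expand}. Take $f$ of minimal degree, and write $f(x)=f_1(x_1^q,\dots,x_l^q)$ with $q$ maximal. Some partial derivative of $f_1$ is a nonzero polynomial. So by minimality the elements $h_j=(\partial_jf_1)(x_1^q,\dots,x_l^q)\in B_m$ are not all zero.

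Apply $g_t$ to the relation and take the coefficient of $t^{eq}$. By \eqref{eq:expand} this gives
$$\sum_jh_j\,(x_j')^q\in B''.$$
Note that $B_m\subseteq B''$, and put $F=\Frac B_m$. We have shown that the equivariant $F$-linear map
$$F\otimes(W/W'')^{(q)}\to F\otimes_{B_m}(B/B'')$$
has a nonzero kernel. By \eqref{eq:simple} it is zero. Since $W/W''$ is spanned by a single $\GL_{>m}$-orbit, one denominator $h\in B_m$ works for all $w$.
\end{proof}

\begin{cor}\label{cor:chev}
Let $A\subseteq B$ be $\GL$-domains, with $B$ generated over $A$ by a polynomial functor. There exists $0\neq a\in A$ such that every point $x$ of $A$ with $x(a)\neq0$ extends to $B$.
\end{cor}

\begin{proof}
We use induction on the generating functor $W$. In degree $0$ this is \cite[Proposition 5.23]{AM}. In case (i) of Lemma \ref{lem:dich}, every point of $B'$ extends to $B$. In case (ii), $B[1/h]$ is integral over $B''[1/h]$, which is generated over $A$ by the smaller functor $W''+Kh^{-1}$.
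\end{proof}

\begin{prop}\label{prop:shift}
Let $A$ be a finitely generated $\GL$-domain. For all sufficiently large $u$ and every algebraically closed field $k\supseteq A_u$, there exist a tower algebra $C$ over $k$, for the group $\GL_{>u}$, and an equivariant isomorphism of $k$-algebras
$$(A\otimes_{A_u}k)^\perf\cong C^\perf.$$
\end{prop}

\begin{proof}
Write $A=K[W]$ and use induction on $W$. In degree $0$ we take $C=k$. Otherwise we apply Lemma \ref{lem:dich} to $K\subseteq A$.
\begin{itemize}
\item In case (i), put $A'=K[W']$, and let $W'_+\subseteq W_+$ be the parts of positive degree for $\GL_{>u}$. Then
$$A\otimes_{A_u}k=(A'\otimes_{A'_u}k)\otimes_{\Sym W'_+}\Sym W_+.$$
By induction the first factor has the same perfection as a tower algebra $C'$. For large $q$, the $q$-th powers of the elements of $W'_+$ map into $C'$. Let $C$ be obtained from $C'$ by the step \eqref{eq:step} for the pair $(W'_+)^{(q)}\subseteq W_+^{(q)}$. Taking perfections gives the claim.

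\item In case (ii), put $A''=K[W'']$ and let $u\geq m$. After inverting $h$, both $A''\subseteq A$ and $A''_u\subseteq A_u$ induce isomorphisms on perfections. Hence so does $A''\otimes_{A''_u}k\to A\otimes_{A_u}k$. Now apply the induction hypothesis to the $\GL_{>m}$-domain $A''$.\qedhere
\end{itemize}
\end{proof}

\begin{de}
A \emph{parameterisation} of a finitely generated $\GL$-domain $A$ is an injective equivariant homomorphism
$$\phi:A^q\to R\otimes C,$$
where $C$ is a tower algebra over $K$ and $R$ is a finitely generated $K$-domain with trivial action. Its \emph{image} $\im(\phi)$ is the set of points of $A$ whose restriction to $A^q$ extends to $R\otimes C$.
\end{de}

\begin{cor}\label{cor:exists}
Every finitely generated $\GL$-domain has a parameterisation.
\end{cor}

\begin{proof}
Renumbering $e_i$ as $e_{u+i}$ embeds $A$ equivariantly in its shift, and the shift embeds in $(A\otimes_{A_u}k)^\perf$. So Proposition \ref{prop:shift} and Lemma \ref{lem:constant} embed $A$ in $(k\otimes C)^\perf$, with $C$ a tower algebra over $K$. Since $A$ is generated by finitely many orbits, $A^q$ lands in $R\otimes C$ for some $q$ and some finitely generated $R\subseteq k$.
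\end{proof}

\subsection{Modules}\label{subsec:modules}

For a set $\cX$ of vectors in $W$ we write $\cX_S=\cX\cap W_S$.

\begin{lem}\label{lem:free}
Let $H$ be any $\GL$-domain, $W$ a polynomial functor, $N\subseteq H\otimes W$ a $\GL$-submodule, and $M=(H\otimes W)/N$.
\begin{enumerate}[label=(\roman*)]
\item For all sufficiently large $u$ there is a set $\cX\subseteq W$ of weight vectors for $\GL_{>u}$ that becomes a basis of $M$ after inverting the nonzero elements of $H_u$. After the same localisation, $\cX_S$ is a basis of $M_S$ over $H_S$ for every $S\supseteq[u]$.
\item The vector space $\Frac(H)\otimes_HN$ is spanned by finitely many orbits.
\end{enumerate}
\end{lem}

\begin{proof}\leavevmode
\begin{itemize}
\item We prove the first claim of (i) by induction on $W$. In degree $0$, the space $W$ is finite-dimensional. Choose $\cX\subseteq W$ giving a basis of $\Frac(H)\otimes_HM$. One denominator suffices to express all of $W$ in terms of $\cX$, and it lies in $H_u$ for large $u$.

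\item Let $W$ have degree $e>0$. If $N\subseteq H\otimes W'$, then $M$ is the direct sum of $(H\otimes W')/N$ and a free module on weight vectors, and we use induction. Otherwise there is a relation $\sum_jh_jx_j\in H_mW'_m$ in $M$, with $h_j\in H_m$ not all zero. Applying $g_t$ and taking the coefficient of $t^e$ gives $\sum_jh_jx_j'\in HW''$. By \eqref{eq:simple}, $M$ agrees with its submodule $HW''$ after inverting the nonzero elements of $H_m$. So induction applies again.

\item The second claim of (i) follows by projecting onto the weights supported in $S$.

\item Let $W$ have degree $d$. By (i), for every weight vector $w\in W$ there is a set $S\supseteq[u]$ of size $u+d$ such that $N_S$ contains a relation expressing a nonzero multiple of $w$ in terms of $\cX_S$. These relations span $\Frac(H)\otimes_HN$, because $\cX$ is linearly independent in $M$. Each of these $N_S$ is a translate of $N_{u+d}$, which spans a finite-dimensional space. This proves (ii).\qedhere
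\end{itemize}
\end{proof}

\subsection{Separating Transcendence Bases}

The next result turns a bound on inseparability into a choice of coordinates that is compatible with all finite sets of indices. Note that $G$ is not assumed to be finitely generated.

\begin{prop}\label{prop:basis}
Let $G$ be a $\GL$-domain, $k\subseteq G_0$ an algebraically closed extension of $K$, and $W\subseteq G$ a polynomial functor. Suppose that for some $q$ all elements of $G^q$ are separable algebraic over $\Frac k[W]$. Then, after enlarging $W$, there exist $u$ and a set $\cX\subseteq W$ of weight vectors for $\GL_{>u}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\cX$ is a separating transcendence basis of $\Frac G$ over $k$;
\item for every $S\supseteq[u]$, the set $\cX_S$ is a transcendence basis of $\Frac k[W_S]$ over $k$.
\end{enumerate}
\end{prop}

\begin{proof}\leavevmode
\begin{itemize}
\item Suppose that $q>1$. We show that $q$ can be replaced by $q/p$ after enlarging $W$. Put $H=k[W,G^q]$ and $E=\Frac H$. Then $E$ is separable algebraic over $\Frac k[W]$, so the space of differentials $\Omega_{E/k}$ is spanned by $dW$.

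\item Let $\Sigma\subseteq\Omega_{E/k}$ be the span of all $d(g^q)$ with $g\in G$, and let $N$ be its preimage in $H\otimes W$. Then $E\otimes_HN$ maps onto $\Sigma$. By Lemma \ref{lem:free}(ii), there is a union $\Lambda\subseteq G$ of finitely many orbits such that the $d(b^q)$ with $b\in\Lambda$ already span $\Sigma$.

\item As $k$ is perfect, linear dependence of differentials in $\Omega_{E/k}$ is the same as $p$-dependence in $E$. So $g^q\in E^p(b^q:b\in\Lambda)$ for every $g\in G$. Taking $p$-th roots gives $g^{q/p}\in E(\Lambda)$, and this field is separable over $\Frac k[W,\Lambda]$. So we add the span of $\Lambda$ to $W$. After finitely many such steps we have $q=1$.

\item Now apply Lemma \ref{lem:free}(i) to $H=k[W]$ and $M=\Omega_{H/k}$, which is generated by $dW$. Here $M_S=\Omega_{H_S/k}$, because $H_S=k[W_S]$ is a retract of $H$. So $d\cX_S$ is a basis of the differentials of $\Frac H_S$. This means that $\cX_S$ is a separating transcendence basis of $\Frac H_S$. Taking the union over all $S$, and using $q=1$, gives (i).\qedhere
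\end{itemize}
\end{proof}

\section{Curve Selection}\label{sec:curves}

\subsection{Statement}

\begin{thm}[Curve Selection]\label{thm:curve}
Let $A$ be a finitely generated $\GL$-domain and $\fq\subseteq A$ a $\GL$-prime. There exists a valuation $v:(\Frac A)^\times\to\ZZ$ with $v\geq0$ on $A$ and $\fq=\{a\in A:v(a)>0\}$.
\end{thm}

Every prime of a domain is the centre of some valuation. The content of the theorem is that the value group can be taken to be discrete. We will use it in the following form.

\begin{cor}\label{cor:arc}
Let $A\subseteq B$ be finitely generated $\GL$-domains and $\fq\subseteq A$ a $\GL$-prime. There exist a field $k\supseteq K$ and a $K$-algebra homomorphism $\eta:B\to k\lau$ such that
\begin{enumerate}[label=(\roman*)]
\item $\eta(A)\subseteq k\pow$, and the kernel of $A\to k\pow\to k$ is $\fq$;
\item on every polynomial functor in $B$, the poles of $\eta$ have bounded order.
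\end{enumerate}
\end{cor}

\begin{proof}
Write $B=K[W]$, let $f$ be a new invariant variable, and put $A'=A[f,fW]\subseteq B[f]$. Apply Theorem \ref{thm:curve} to the preimage of $\fq$ under the map $A'\to A$ that sets $f$ to zero. We get a discrete valuation $v$ with $v(f)>0$ and $v(w)\geq-v(f)$ for all $w\in W$. Since $K$ is perfect, the completion of $\Frac A'$ is $K$-isomorphic to some $k\lau$. This defines $\eta$. For (ii), note that any polynomial functor in $B$ consists of polynomials of bounded degree in $W$.
\end{proof}

\subsection{Examples}

\begin{ex}
Without the group action the theorem fails. In $K[s^{1/n}:n\geq1]$, the prime generated by all $s^{1/n}$ is not the centre of a discrete valuation.
\end{ex}

\begin{ex}
Let $p>0$. Give $K(x,s)$ the $s$-adic valuation, and let $y^p=x$ and $z^p=x+s$. Adjoining only $y$, or only $z$, does not change the value group. But adjoining both does, since $(z-y)^p=s$. So it is not enough to control the ramification index of each generator of $A$ separately. We also need the residue field extensions to be separable, and this is what Proposition \ref{prop:basis} will provide.
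\end{ex}

\subsection{Proof}

We need Epp's theorem \cite{Epp} in the following form; see \cite[More on Algebra, Section ``Eliminating ramification, II'']{Stacks}.

\begin{thm}\label{thm:epp}
Let $\cO_F\subseteq\cO_L$ be a local extension of discrete valuation rings that is essentially of finite type, with fraction fields $F\subseteq L$. There is a finite extension $F'/F$ with the following property. For every compositum $LF'$ and every valuation of $LF'$ extending that of $L$, the extension $LF'/F'$ has ramification index $1$ and a separable residue field extension.
\end{thm}

Here the residue field extension is in general not algebraic. We first prove Theorem \ref{thm:curve} for divisors.

\begin{prop}\label{prop:divisor}
Let $A$ be a finitely generated $\GL$-domain, $0\neq s\in A_0$, and $\fp$ a minimal prime over $sA$. Then $A_\fp$ is dominated by a discrete valuation ring of $\Frac A$.
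\end{prop}

\begin{proof}
Write $L=\Frac A$, $L_S=\Frac A_S$ and $D=A/\fp$. Let $A$ be generated in degrees at most $d$.
\begin{itemize}
\item \emph{Choosing a base field.} The radical of $sA$ is an irredundant intersection of finitely many $\GL$-primes, one of which is $\fp$. Intersecting with $A_n$ gives the radical of $sA_n$, and for large $n$ the intersection is still irredundant. So we can choose $u$ such that $\fp_n$ has height one in $A_n$ for all $n\geq u$. We also take $u$ large enough for Proposition \ref{prop:shift} to apply to both $A$ and $D$.

Let $F=L_u$, with algebraic closure $\overline F$. By Proposition \ref{prop:shift}, the ring
$$\widetilde A=(A\otimes_{A_u}\overline F)_{\mathrm{red}}$$
is a $\GL_{>u}$-domain. It contains $A$ and $\overline F$. Choose any valuation ring $\cO$ of $\Frac\widetilde A$ that dominates $A_\fp$.

\item \emph{The valuation is invariant.} Let $n\geq u$, and let $F'\subseteq\overline F$ be finite over $F$. Since $\fp_n$ has height one, $\cO\cap L_nF'$ is the localisation of the normalisation of $A_n$ in $L_nF'$ at one of the finitely many primes over $\fp_n$. So it is a discrete valuation ring, essentially of finite type over $K$, and its residue field is finite over $\Frac D_n$.

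The subgroup $\GL_{n-u}(K)$ of $\GL_{>u}$ permutes these primes. It is generated by tori, which are divisible groups, so it has no proper subgroup of finite index. Hence it fixes each of the primes, and $\cO$ is stable under $\GL_{>u}$. Let $v$ be the valuation of $\cO$, normalised by $v(s)=1$. It takes values in $\QQ$ and is $\GL_{>u}$-invariant. We have to show that $v(L^\times)$ is cyclic.

\item \emph{The residue algebra.} Put
$$G=\{a\in\widetilde A:v(a)\geq0\}\big/\{a\in\widetilde A:v(a)>0\}.$$
This is a $\GL_{>u}$-domain. Since $v(\overline F^\times)=\QQ$, the residue field of $\cO$ is $\Frac G$. The algebra $G$ contains $D$ and is algebraic over it. It also contains the residue field $k$ of $\overline F$, which is an algebraic closure of $\Frac D_u$.

\item \emph{Bounding its inseparability.} By Proposition \ref{prop:shift}, the nilradical of $D\otimes_{D_u}k$ is prime. This ring is integral over a localisation of $D$, so the nilradical is its only prime that meets $D$ in zero. Hence the subalgebra $kD\subseteq G$ is the reduction of $D\otimes_{D_u}k$, and $(kD)^\perf=C^\perf$ for a tower algebra $C$ over $k$.

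Apply Proposition \ref{prop:insep} to the subalgebra of $G^\perf$ generated by $C$ and $G$. Since $C^{q'}\subseteq kD$ for some $q'$, we find a $q$ such that all elements of $G^q$ are separable over $\Frac(kD)$.

\item \emph{Choosing coordinates.} We can now apply Proposition \ref{prop:basis} to $G$ and the group $\GL_{>u}$, starting with a functor that generates $D$. We get $u'\geq u$ and $\cX\subseteq W\subseteq G$. The set $\cX$ is a separating transcendence basis of $\Frac G$ over $k$, and $D_S$ is algebraic over $k(\cX_S)$ for all $S\supseteq[u']$.

Choose a polynomial functor $\widetilde W\subseteq\widetilde A\cap\cO$ for $\GL_{>u}$ that maps onto $W$. It is spanned by finitely many orbits, so it lies in $AF_0$ for a finite extension $F_0$ of $F$. Lift each element of $\cX$ to a vector in $\widetilde W$ of the same weight for $\GL_{>u'}$, and call the set of lifts $\widetilde\cX$. Then $\widetilde\cX_S\subseteq L_SF_0$ for all $S\supseteq[u']$.

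\item \emph{One application of Epp's theorem.} Put $n=u'+d$, and call $S$ \emph{small} if $S\supseteq[u']$ and $|S|=n$. The fields $L_S$ with $S$ small generate $L$.

Apply Theorem \ref{thm:epp} to $F_0\subseteq L_nF_0$. We get a finite extension $F'\subseteq\overline F$ of $F_0$, with residue field $\kappa$, such that for $S=[n]$:
\begin{equation}\label{eq:epp}
v\big((L_SF')^\times\big)=v(F'^\times),\text{ and the residue field $\kappa_S$ of $L_SF'$ is separable over $\kappa$.}
\end{equation}
The permutation matrices in $\GL_{>u'}$ preserve $v$ and fix $F'$. So \eqref{eq:epp} holds for every small $S$.

\item \emph{The coordinates are separating for each small $S$.} The set $\cX_S$ lies in $\kappa_S$. It is a transcendence basis of $\kappa_S$ over $\kappa$, because $\kappa_S$ is algebraic over $D_S$ and $k$ is algebraic over $\kappa$. By \eqref{eq:epp}, the space $\Omega_{\kappa_S/\kappa}$ therefore has dimension $|\cX_S|$. The differentials of the elements of $\cX_S$ are linearly independent in this space, because their images in $\Omega_{(\Frac G)/k}$ are. So they form a basis, and $\kappa_S$ is finite and separable over $\kappa(\cX_S)$.

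\item \emph{Conclusion.} The residues of the elements of $\widetilde\cX$ are algebraically independent over $\kappa$. So $v$ is the Gauss valuation on $F'(\widetilde\cX)$. In particular, this field has value group $v(F'^\times)$, and $F'(\widetilde\cX_S)$ has residue field $\kappa(\cX_S)$.

By the last two steps, for every small $S$ the completion of $L_SF'$ is a finite unramified extension of the completion of $F'(\widetilde\cX_S)$. Unramified extensions of complete discretely valued fields are stable under base change and composita. So, inside the completion of $\Frac\widetilde A$, all these fields lie in one unramified algebraic extension of the completion of $F'(\widetilde\cX)$. That extension contains $L$. Hence $v(L^\times)\subseteq v(F'^\times)$, and the latter group is cyclic.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Write $\fq=\sqrt{WA}$ for a polynomial functor $W\subseteq\fq$. Let $s$ be a new invariant variable, and put
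$$A'=A[s,s^{-1}W]\subseteq A[s,s^{-1}].$$
Comparing degrees in $s$ gives $sA'\cap A=WA$. So $\fq$ is the intersection of the contractions of the finitely many minimal primes over $sA'$. Being prime, $\fq$ is the contraction of one of them. Apply Proposition \ref{prop:divisor} to that prime, and restrict the valuation to $\Frac A$.
\end{proof}

\section{Parameterisations and Limits}\label{sec:main}

\subsection{Enlarging a Parameterisation}

\begin{prop}\label{prop:enlarge}
Let $\phi$ be a parameterisation of a finitely generated $\GL$-domain $A$, and let $\fq\subseteq A$ be a $\GL$-prime. There exist a parameterisation $\phi'$ of $A$ and an element $h\in A\setminus\fq$ such that $\im(\phi')$ contains $\im(\phi)$ and all points $x$ with $x(\fq)=0$ and $x(h)\neq0$.
\end{prop}

\begin{proof}
Replacing $A$ by $A^q$, we may assume that $\phi$ is an inclusion $A\subseteq R\otimes C$. Write $A=K[W]$. There exist $d$ and a finite set $\Lambda\subseteq R$ such that every $a\in W$ can be written as
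\begin{equation}\label{eq:a}
a=\sum_ir_i\otimes c_i,\qquad r_i\in\Lambda,\quad c_i\in C\text{ homogeneous of degree at most }d.
\end{equation}
\begin{itemize}
\item \emph{Choosing an arc.} Take $\eta:R\otimes C\to k\lau$ as in Corollary \ref{cor:arc}. Since $C$ is generated by a pure polynomial functor, there is an $N\geq0$ with $\ord\eta(c)\geq-N\deg c$ for all homogeneous $c\in C$. Choose $M\geq1$ with $\ord\eta(r)+M>Nd$ for all $r\in\Lambda$. For $r\in\Lambda$, let $\rho(r)$ be the Laurent polynomial obtained from $\eta(r)$ by dropping the terms of degree greater than $Nd$. Let $D\subseteq k$ be the $K$-algebra generated by the coefficients of the $\rho(r)$.

\item \emph{Making it equivariant.} Let $\cF$ be the algebra of functions $\GL\to k$ that are polynomial on each $\GL_n(K)$. It is a domain, and $\GL$ acts on it by right translation. The formula $\hat\eta(b)(g)=\eta(gb)$ defines an equivariant homomorphism
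$$\hat\eta:R\otimes C\to\cF\lau.$$
It maps $A$ into $\cF\pow$. Since $\fq$ is $\GL$-stable, the constant term $\lambda:A\to\cF$ has kernel $\fq$.

\item \emph{Truncating it.} For homogeneous $c\in C$, let $\theta(c)$ consist of the terms of $t^{N\deg c}\hat\eta(c)$ of degree less than $M$. This defines an equivariant homomorphism $C\to\cF[t]/(t^M)$. Let $J\subseteq\cF$ be generated by $D$ and the coefficients of all $\theta(c)$. Then $J$ is a finitely generated $\GL$-domain. For $a$ as in \eqref{eq:a}, our choices give
\begin{equation}\label{eq:cong}
\sum_i\rho(r_i)\,t^{-N\deg c_i}\,\theta(c_i)=\lambda(a)+O(t).
\end{equation}
In particular, $\lambda(A)\subseteq J$.

\item \emph{Lifting it to a family.} By Corollary \ref{cor:exists} there is a parameterisation $J^q\subseteq R_1\otimes C'$. Replacing $C'$ by $C'\otimes C^q$, we may assume that $C^q$ is a tensor factor of $C'$. Define an equivariant homomorphism
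$$C^q\to\overline R\otimes C',\qquad\overline R=R_1[t]/(t^{qM})\times K,$$
whose first component is $c^q\mapsto\theta(c)^q$ and whose second component is the inclusion of that tensor factor. Choose a surjection $K[z]\to\overline R$ from a polynomial ring in finitely many variables. Lemma \ref{lem:lift} gives a lift $\Theta:C^q\to K[z]\otimes C''$. With one more variable $y$, define $\phi'$ as the composite
$$A^q\subseteq R\otimes C^q\to R[y,z]\otimes C'',\qquad r\otimes c\mapsto r\,y^{\deg c}\,\Theta(c).$$

\item \emph{The new base.} Expand the elements $\phi'(a^q)$, $a\in W$, in a $K$-basis of $C''$, and let $R'\subseteq R[y,z]$ be the subalgebra generated by the coefficients. These coefficients span a finite-dimensional space, because $W$ is spanned by finitely many orbits. So $R'$ is a finitely generated domain. From now on we regard $\phi'$ as a map $A^q\to R'\otimes C''$.

\item \emph{No points are lost.} Specialise $y$ to $1$ and $z$ via the second component of $K[z]\to\overline R$. This turns $\phi'$ into the inclusion $A^q\subseteq R\otimes C^q\subseteq R\otimes C''$. So $\phi'$ is injective. Since $C''$ is a polynomial ring over $C^q$, we also get $\im(\phi')\supseteq\im(\phi)$.

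\item \emph{The prime $\fq$ is reached.} The invariant subalgebra $D^q\subseteq J^q$ lies in both $R_1$ and $k$. Choose a field $k'$ with embeddings of $R_1$ and $k$ that agree on $D^q$. Define
$$\sigma:R[y,z]\to k'\lau$$
to be $\eta$ on $R$, to send $y$ to $t^{-N}$, and on $K[z]$ to be a lift to $R_1[t]$ of the first component of $K[z]\to\overline R$. For $a$ as in \eqref{eq:a}, the $q$-th power of \eqref{eq:cong} gives
\begin{align*}
(\sigma\otimes1)\,\phi'(a^q)&=\sum_i\eta(r_i)^q\,t^{-qN\deg c_i}\big(\theta(c_i)^q+O(t^{qM})\big)\\
&=\lambda(a)^q+O(t).
\end{align*}
By the definition of $R'$, it follows that $\sigma(R')\subseteq k'\pow$. Let $\mathfrak r$ be the kernel of $R'\to k'\pow\to k'$. Then the composite
$$A^q\to(R'/\mathfrak r)\otimes C''\subseteq k'\otimes C''$$
is the restriction of $\lambda$, so its kernel is $\fq\cap A^q$. Corollary \ref{cor:chev}, applied to the inclusion $A^q/(\fq\cap A^q)\subseteq(R'/\mathfrak r)\otimes C''$, now provides $h$.\qedhere
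\end{itemize}
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:param}]
Put $A=K[X]$.
\begin{itemize}
\item For a parameterisation $\phi$, let $I_\phi$ be the ideal of all elements of $A$ that vanish at every point outside $\im(\phi)$. This is a radical $\GL$-ideal. By Corollary \ref{cor:exists} and Theorem \ref{thm:noeth}, we can choose $\phi$ with $I_\phi$ maximal.

\item Suppose that $I_\phi\neq A$, and write it as an irredundant intersection $\fq_1\cap\dots\cap\fq_l$ of $\GL$-primes. Apply Proposition \ref{prop:enlarge} to $\fq_1$ to get $\phi'$ and $h$. Choose $h'\notin\fq_1$ that lies in all the other $\fq_i$. Then $I_{\phi'}$ contains $I_\phi$ and also $hh'\notin I_\phi$, a contradiction. So every point of $A$ lies in the image of $\phi:A^q\to R\otimes C$. This is the first claim, with $B=\Spec R$ and $T=\Spec C$.

\item Taking $q$-th roots turns $\phi$ into an inclusion
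\begin{equation}\label{eq:root}
A\subseteq R^{1/q}\otimes C^{1/q}
\end{equation}
along which every point extends. It maps $A_n$ into $R^{1/q}\otimes(C_n)^{1/q}$, and $(C_n)^{1/q}$ is a polynomial ring in finitely many variables. This gives the second claim, with $B'=\Spec R^{1/q}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Since $Y$ has finitely many irreducible components, we may assume that it is irreducible. Let $X$ be the closure of its image, so that $A=K[X]\subseteq K[Y]$. Let $W\subseteq K[Y]$ be the span of the coordinates of $Q$.
\begin{itemize}
\item Put $A'=A[f,fW]\subseteq K[Y][f]$, with $f$ a new invariant variable. Then $A'[1/f]=K[Y][f,f^{-1}]$. The previous proof applies to any finitely generated $\GL$-domain. So we get an inclusion $A'\subseteq R\otimes C^{1/q}$ along which every point extends, where we have renamed $R^{1/q}$ as $R$. As $f$ is invariant, it is a nonzero element of $R$.

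\item There is an $N$ such that every $K$-point $b$ of $\Spec R$ is the centre of an arc $\gamma:R\to K\pow$ with $\ord\gamma(f)\leq N$. Indeed, this is clear if $R=K$. Otherwise take a Noether normalisation $\pi:\Spec R\to\Af^l$, let $\mu$ be the number of generators of $R$ as a $K[\Af^l]$-module, and choose $0\neq g\in fR\cap K[\Af^l]$. Pick a line through $\pi(b)$ on which $g$ does not vanish identically. By going down, there is an irreducible curve through $b$ that maps onto this line, with degree at most $\mu$. A branch of this curve at $b$ gives an arc with $\ord\gamma(f)\leq\mu\deg g=:N$.

\item Let $x\in X(K^n)$. Composing $x$ with the map $A'\to A$ that sets $f$ to zero, we get a point of $A'$. It extends to a point $(b,z)$ of $R\otimes C^{1/q}$. Take an arc $\gamma$ through $b$ as above. Then $\gamma\otimes z$ restricts to a homomorphism $A'\to K\pow$ under which $f$ has order at most $N$. It therefore extends to $A'[1/f]\to K\lau$, and it maps $W$ into $t^{-N}K\pow$. Its restriction to $K[Y(K^n)]$ is the required point $y(t)$.\qedhere
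\end{itemize}
\end{proof}

Finally, we obtain the analogue of \cite[Theorem B]{BDES3} on curves in the infinite-dimensional limit.

\begin{cor}
Let $X$ be an irreducible closed subset of a polynomial functor. Any two $K$-points of $\Spec K[X]$ lie in the image of a morphism from an irreducible curve.
\end{cor}

\begin{proof}
Lift the two points along \eqref{eq:root}. As $C^{1/q}$ is a polynomial ring, their second components lie on a line. So both points lie in the image of a morphism from the irreducible variety $B'\times\Af^1$, in which any two points lie on an irreducible curve.
\end{proof}

Proposition \ref{prop:counter} shows that towers and Frobenius twists cannot both be removed from Theorem \ref{thm:param}. We do not know whether one of them can.

\begin{que}
Does Theorem \ref{thm:param} always hold with $q=1$? Does it always hold, for some $q$, with $T$ a polynomial functor?
\end{que}

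\end{document}
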